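\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OO}{\mathcal O_\gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Traces on the cores of Kajiwara--Watatani algebras]
{A short proof of the classification of traces on the cores of Kajiwara--Watatani algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kajiwara and Watatani classified the finite traces on the core of the
$C^*$-algebra of a self-similar map. We give a short elementary proof. A trace
is encoded by the measures $m_n(f)=N^n\tau(fS^nS^{*n})$, where $S$ is the
canonical isometry. The measures $m_n$ and $m_{n+1}$ differ only on the $n$-th
preimage of the branch set. These preimages are disjoint, so the sequence
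converges, and the classification can be read off from its limit. The proof does
not need the original assumption that the branch set and the postcritical set
are finite.
\end{abstract}

\maketitle

\section{The theorem}

Let $(K,d)$ be a nonempty compact metric space and let $N\ge2$. Let
$\gamma_1,\dots,\gamma_N\colon K\to K$ be $\lambda$-Lipschitz, with $\lambda<1$,
and suppose that the sets $K_j=\gamma_j(K)$ cover $K$. For a word
$w=j_1\cdots j_n$ put $\gamma_w=\gamma_{j_1}\circ\dots\circ\gamma_{j_n}$. The
\emph{branch set} is
\[
B=\{b\in K: b=\gamma_i(y)=\gamma_j(y)\text{ for some $y\in K$ and $i\ne j$}\}.
\]
We assume throughout:
\begin{itemize}
\item[(H1)] there is a continuous $h\colon K\to K$ with $h\circ\gamma_j=\mathrm{id}$ for all $j$;
\item[(H2)] $B\cap h^{-k}(B)=\emptyset$ for all $k\ge1$.
\end{itemize}
By (H1), $B=\bigcup_{i\ne j}K_i\cap K_j$, so $B$ is closed. By (H2), the sets
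\[
B_r=h^{-r}(B),\qquad r=0,1,2,\dots,
\]
are pairwise disjoint. For a function $f$ on $K$ put
\[
Lf=\frac1N\sum_{j=1}^N f\circ\gamma_j .
\]
We identify finite Borel measures on $K$ with positive functionals on $C(K)$. The
\emph{Hutchinson measure} $\mu_H$ is the unique probability measure with
$\mu_H\circ L=\mu_H$; see \cite{H} or Lemma~\ref{lem:H}.

The correspondence $X$ of \cite{KW06} over $A=C(K)$ consists of the continuous
functions on $\{(\gamma_j(y),y):y\in K,\ 1\le j\le N\}$. This set is the graph of
$h$, so we identify $X$ with $C(K)$. The operations become
\[
\phi(a)\xi=a\xi,\qquad \xi\cdot a=\xi\,(a\circ h),\qquad (\xi|\eta)=N\,L(\bar\xi\eta).
\]
Let $\KK(X)$ be the closed span of the operators
$\theta_{\xi,\eta}\colon\zeta\mapsto\xi\cdot(\eta|\zeta)$, and let
$J=\phi^{-1}(\KK(X))$. The Cuntz--Pimsner algebra $\OO$ of $X$ \cite{P} is the
universal unital $C^*$-algebra generated by $A$ and elements $S_\xi$, depending
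linearly on $\xi\in X$, subject to
\[
aS_\xi=S_{\phi(a)\xi},\qquad S_\xi a=S_{\xi\cdot a},\qquad S_\xi^*S_\eta=(\xi|\eta),
\]
and to the covariance relation $a=i_K(\phi(a))$ for $a\in J$. Here $i_K$ is the
homomorphism on $\KK(X)$ with $i_K(\theta_{\xi,\eta})=S_\xi S_\eta^*$.

For $\xi=\xi_1\otimes\dots\otimes\xi_n$ put $S_\xi=S_{\xi_1}\cdots S_{\xi_n}$, and
extend this to $X^{\otimes n}$ by linearity and continuity. For
$\xi\in X^{\otimes0}=A$ the symbol $S_\xi$ means $\xi$ itself. The \emph{core} is
the fixed point algebra of the gauge action:
\[
\F=\overline{\operatorname{span}}\{S_\xi S_\eta^*:\xi,\eta\in X^{\otimes n},\ n\ge0\}.
\]
It is denoted by $\F^{(\infty)}$ in \cite{KW14}. A \emph{finite trace} is a
bounded positive tracial functional.

\begin{theorem}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(a)] There are unique tracial states $\tau^\infty$ and $\tau^{(b,r)}$
$(b\in B,\ r\ge0)$ on $\F$ such that, for $n\ge0$ and $\xi,\eta\in X^{\otimes n}$,
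\begin{align*}
\tau^\infty(S_\xi S_\eta^*)&=N^{-n}\mu_H\big((\eta|\xi)\big),\\
\tau^{(b,r)}(S_\xi S_\eta^*)&=
\begin{cases}N^{-n}\big(L^{r-n}(\eta|\xi)\big)(b),&n\le r,\\ 0,&n>r.\end{cases}
\end{align*}
\item[(b)] Every finite trace $\tau$ on $\F$ can be written uniquely as
\begin{equation}\label{eq:main}
\tau=c\,\tau^\infty+\sum_{r=0}^\infty\int_B\tau^{(b,r)}\,d\nu_r(b),
\end{equation}
where $c\ge0$ and the $\nu_r$ are positive Borel measures on $B$ with
$\sum_r\nu_r(B)<\infty$.
\item[(c)] The extreme tracial states of $\F$ are exactly $\tau^\infty$ and the
$\tau^{(b,r)}$, and these are pairwise distinct.
\end{itemize}
\end{theorem}

\subsection*{Previous results}
Kajiwara and Watatani \cite{KW14} proved this under their Assumption~A, which
consists of (H1), (H2), and the finiteness of both $B$ and the postcritical set
$\bigcup_{k\ge1}h^k(B)$. The traces in (a) are their model traces. For finite $B$,
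put $c_{b,r}=N^{-r}\nu_r(\{b\})$ and $c_\infty=c$. Then \eqref{eq:main} is their
formula
\[
\tau=\sum_{b\in B}\sum_{r=0}^\infty N^rc_{b,r}\tau^{(b,r)}+c_\infty\tau^\infty .
\]

Their proof is the only earlier one known to me. It develops the Rieffel
correspondence of finite traces by means of countable bases. It builds the model
traces inductively with a trace version of an extension theorem of Exel and Laca
\cite{ELa}. It then locates the atoms of a given trace by counting preimages,
shows with a system of cut-off functions that the trace dominates its discrete
part, and identifies the remainder by a contraction argument.

In their later classification of the ideals of $\F$ \cite{KW16}, the same authors
developed a matrix representation of the core. There they constructed the traces
in another way and showed that the discrete ones generate matrix algebras. The
classification of traces is quoted in \cite{KW20}. The related problem of KMS
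states on $\OO$ is treated in \cite{IKW,dC2,MMS}.

\subsection*{What is new}
The main contribution is the proof of (b) in Section~\ref{sec:class}. In
\cite{KW14} a trace is described by a sequence of measures $\mu_n$. We work
instead with $m_n=\mu_n\circ L^n$. For these measures the covariance relation
says just that $m_{n+1}=m_n$ off $B_n$. The location of the discrete part, the
positivity of the remainder and the identification of the remainder then all
follow from one limit.

We use no induced traces, module bases, extension theorem, counting of atoms or
domination argument. The proof also removes both finiteness assumptions, which
appears to be new. It relies only on the description of $\OO$ and $\F$ above and
on textbook facts. The two lemmas of Section~\ref{sec:prelim} are essentially
known, and we prove them in full.

\section{Two preliminary lemmas}\label{sec:prelim}

From the definition of $L$ and (H1),
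\begin{equation}\label{eq:L}
L^nf=N^{-n}\sum_{|w|=n}f\circ\gamma_w,\qquad L^n\big((g\circ h^n)f\big)=g\,L^nf
\end{equation}
for all functions $f,g$ on $K$.

\begin{lemma}\label{lem:H}
For $f\in C(K)$, the functions $L^nf$ converge uniformly to the constant
$\mu_H(f)$. Moreover $\mu_H(B_r)=0$ for all $r$.
\end{lemma}

\begin{proof}
Let $f$ be real. Since $L$ takes averages, the intervals
$[\min L^nf,\max L^nf]$ are nested. Their lengths tend to $0$, by \eqref{eq:L},
the uniform continuity of $f$, and $\diam\gamma_w(K)\le\lambda^{|w|}\diam K$. So
$L^nf$ converges uniformly to a constant. The limit defines an $L$-invariant state
$\mu_H$. It is the only one, since any such state $\mu$ has
$\mu(f)=\mu(L^nf)\to\mu_H(f)$.

As $L(f\circ h)=f$, the measure $\mu_H$ is $h$-invariant. The infinitely many
disjoint sets $B_r$ therefore have the same measure, which must be $0$.
\end{proof}

The next lemma is a form of the computation of $J$ in \cite{KW06}, and of de
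Castro's description \cite{dC1} of $\OO$ as an Exel crossed product. Call
$u\in C(K)$ \emph{one-sheeted} if $u\ge0$ and $u\circ\gamma_j$ is identically zero
for all but at most one $j$. Such a function vanishes on $B$. Put
$S=N^{-1/2}S_{\mathbf 1}$, where $\mathbf 1\in X$ is the constant function, so that
$S_\xi=\sqrt N\,\xi S$ for $\xi\in X$.

\begin{lemma}\label{lem:rel}
We have
$J=\{a\in C(K):a|_B=0\}=\operatorname{span}\{u^2:u\text{ one-sheeted}\}$.
The algebra $\OO$ is the universal unital $C^*$-algebra generated by $C(K)$ and
$S$ subject to
\begin{align}
&Sf=(f\circ h)S,\qquad S^*fS=Lf &&(f\in C(K)),\tag{R1}\\
&u^2=N\,uSS^*u &&(u\text{ one-sheeted}).\tag{R2}
\end{align}
\end{lemma}

\begin{proof}
If $u$ is one-sheeted and $\zeta\in X$, then
\[
(\theta_{u,u}\zeta)(\gamma_iy)=u(\gamma_iy)\sum_ju(\gamma_jy)\zeta(\gamma_jy)
=(u^2\zeta)(\gamma_iy).
\]
So $\phi(u^2)=\theta_{u,u}$, and $u^2\in J$.

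If $a\ge0$ vanishes on $B$, then $u_j=\sqrt a\,1_{K_j}$ equals $\sqrt a$ on $K_j$
and $0$ on every other $K_i$. So $u_j$ is continuous and one-sheeted, and
$a=\sum_ju_j^2$.

It remains to show that each $a\in J$ vanishes at each branch point
$b=\gamma_i(y)=\gamma_j(y)$, $i\ne j$. For $k\ge1$ choose a word $w$ of length $k$
with $y\in\gamma_w(K)$, and put $y_k=\gamma_w(b)$. Then $y_k\to y$, so
$x_k=\gamma_i(y_k)$ and $x_k'=\gamma_j(y_k)$ both tend to $b$. They are distinct,
because $x_k$ lies in $B_{k+1}$ and hence not in $B$. Choose a continuous
$f_k\colon K\to[0,1]$ with $f_k(x_k)=1$ and $f_k(x_k')=0$. The functionals
\[
\ell_k(T)=(Tf_k)(x_k)-(Tf_k)(x_k')
\]
on $\KK(X)$ have norm at most $2\sqrt N$, and
\[
\ell_k(\theta_{\xi,\eta})=\big(\xi(x_k)-\xi(x_k')\big)\,(\eta|f_k)(y_k)\longrightarrow0 .
\]
So $\ell_k\to0$ pointwise on $\KK(X)$, and
$a(b)=\lim a(x_k)=\lim\ell_k(\phi(a))=0$.

Finally, under the substitution $S_\xi=\sqrt N\,\xi S$, the first three defining
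relations of $\OO$ are equivalent to (R1). Covariance for $a=u^2$ is (R2), and
these elements span $J$.
\end{proof}

By (R1), $S$ is an isometry. Hence
\[
e_n=S^nS^{*n}\qquad(n\ge0)
\]
is a decreasing sequence of projections. Again by (R1), the elements $S_\xi$ with
$\xi$ an elementary tensor in $X^{\otimes n}$ are exactly the elements $fS^n$ with
$f\in C(K)$. Therefore
\begin{equation}\label{eq:span}
\F=\overline{\operatorname{span}}\{fe_ng: f,g\in C(K),\ n\ge0\}.
\end{equation}
This way of describing a core is due to Exel \cite{E}; see also \cite{ELo}.

\section{The model traces: proof of (a)}

We construct tracial states with
\begin{equation}\label{eq:model}
\tau^\infty(fe_ng)=N^{-n}\mu_H(fg),\qquad
\tau^{(b,r)}(fe_ng)=\begin{cases}N^{-n}L^r(fg)(b),&n\le r,\\0,&n>r.\end{cases}
\end{equation}
These are the formulas in (a): if $S_\xi=fS^n$ and $S_\eta=\bar gS^n$, then
$S_\xi S_\eta^*=fe_ng$ and $(\eta|\xi)=S_\eta^*S_\xi=L^n(fg)$. Uniqueness follows
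from \eqref{eq:span}. For existence we use the usual Fock representation at a
point; compare the matrix representation in \cite{KW16}.

Let $H=\bigoplus_{r\ge0}H_r$, where $H_r$ has an orthonormal basis $\delta_w$
indexed by the words of length $r$. For $y\in K$ put
\[
\pi_y(f)\delta_w=f(\gamma_wy)\delta_w,\qquad V\delta_w=N^{-1/2}\sum_j\delta_{jw}.
\]
Then $V^*\delta_{jw}=N^{-1/2}\delta_w$ and $V^*\delta_\emptyset=0$, and the pair
$(\pi_y,V)$ satisfies (R1). For one-sheeted $u$,
\[
N\pi_y(u)VV^*\pi_y(u)\delta_{iw}
=u(\gamma_i\gamma_wy)\sum_ju(\gamma_j\gamma_wy)\delta_{jw}=\pi_y(u^2)\delta_{iw}.
\]
On the remaining basis vector $\delta_\emptyset$, the two sides of (R2) give
$u(y)^2\delta_\emptyset$ and $0$. So (R2) holds exactly if $y\in B$, and it holds
modulo compact operators for every $y$.

Let $\D$ be the $C^*$-algebra of bounded operators that preserve every $H_r$. Let
$\tr_r$ be the tracial state of $\D$ given by the normalized trace on $H_r$. The
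operator $\pi_y(f)V^nV^{*n}\pi_y(g)$ lies in $\D$. Its diagonal entry at $w$ is
$N^{-n}(fg)(\gamma_wy)$ if $|w|\ge n$, and $0$ otherwise. Thus
\begin{equation}\label{eq:tr}
\tr_r\big(\pi_y(f)V^nV^{*n}\pi_y(g)\big)=
\begin{cases}N^{-n}L^r(fg)(y),&n\le r,\\0,&n>r.\end{cases}
\end{equation}

For $y=b\in B$, Lemma~\ref{lem:rel} and \eqref{eq:span} give a unital homomorphism
$\F\to\D$. Its composition with $\tr_r$ is $\tau^{(b,r)}$.

For arbitrary $y$, the same argument in the Calkin algebra gives a unital
homomorphism $\F\to\D/(\D\cap\KK(H))$. The limit of $\tr_r$ along a free
ultrafilter vanishes on $\D\cap\KK(H)$, so it is a tracial state on this quotient.
By \eqref{eq:tr} and Lemma~\ref{lem:H}, the composition is $\tau^\infty$. \qed

\medskip
By \eqref{eq:span} and \eqref{eq:model}, the map $b\mapsto\tau^{(b,r)}$ is weak$^*$
continuous. So the right side of \eqref{eq:main} always defines a finite trace, of
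total mass $c+\sum_r\nu_r(B)$.

\section{The classification: proof of (b) and (c)}\label{sec:class}

Let $\tau$ be a finite trace on $\F$. Define finite positive measures on $K$ by
\[
m_n(f)=N^n\tau(e_nfe_n),\qquad \mu_n(f)=N^n\tau(S^nfS^{*n}).
\]
Since $\tau$ is a trace,
\begin{equation}\label{eq:det}
\tau(fe_ng)=N^{-n}m_n(fg).
\end{equation}
So the measures $m_n$ determine $\tau$.

\begin{lemma}\label{lem:key}
For every $n\ge0$:
\begin{itemize}
\item[(i)] $m_n=\mu_n\circ L^n$;
\item[(ii)] $m_{n+1}\le Nm_n$;
\item[(iii)] $m_{n+1}$ and $m_n$ have the same restriction to $K\setminus B_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R1), $e_nfe_n=S^n(L^nf)S^{*n}$, which gives (i). For $f\ge0$ we have
$f^{1/2}e_{n+1}f^{1/2}\le f^{1/2}e_nf^{1/2}$, which gives (ii) by \eqref{eq:det}.

For (iii), let $u$ be one-sheeted and put $v=u\circ h^n$, so that $S^nu=vS^n$.
Multiplying (R2) by $S^n$ on the left and $S^{*n}$ on the right gives
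\[
ve_nv=N\,ve_{n+1}v .
\]
By \eqref{eq:det}, $m_n(fv^2)=m_{n+1}(fv^2)$ for all $f\in C(K)$. By
Lemma~\ref{lem:rel}, the measures $(a\circ h^n)\,m_n$ and $(a\circ h^n)\,m_{n+1}$
are therefore equal whenever $a\in C(K)$ vanishes on $B$. Take $a\ge0$ with zero
set exactly $B$. Then $a\circ h^n>0$ off $B_n$, and (iii) follows.
\end{proof}

\subsection*{The limit}
Because the sets $B_r$ are disjoint, (iii) gives
\begin{equation}\label{eq:const}
m_0=m_1=\dots=m_r\quad\text{on }B_r .
\end{equation}
By (iii), (ii) and \eqref{eq:const}, in the total variation norm,
\[
\|m_{n+1}-m_n\|\le m_{n+1}(B_n)+m_n(B_n)\le(N+1)\,m_0(B_n).
\]
Since $\sum_nm_0(B_n)\le m_0(K)$, the measures $m_n$ converge in norm to a finite
positive measure $m_\infty$. By (i) we have $\mu_n(K)=m_n(K)$, and so by (i) and
Lemma~\ref{lem:H},
\[
|m_n(f)-m_n(K)\mu_H(f)|\le m_n(K)\,\|L^nf-\mu_H(f)\|_\infty\longrightarrow0
\qquad(f\in C(K)).
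\]
Hence $m_\infty=c\,\mu_H$, where $c=m_\infty(K)\ge0$.

\subsection*{The decomposition}
Fix $n$. Off $\bigcup_{r\ge n}B_r$, (iii) gives $m_n=m_{n+1}=\cdots$, so
$m_n=c\mu_H$ there. On $B_r$ with $r\ge n$ we have $m_n=m_r$ by \eqref{eq:const},
while $\mu_H(B_r)=0$. Therefore
\[
m_n=c\,\mu_H+\sum_{r\ge n}m_r|_{B_r}.
\]
Put $\nu_r=\mu_r|_B$. Statement (i) is the equality of measures
$m_r=N^{-r}\sum_{|w|=r}(\gamma_w)_*\mu_r$, so it applies to the Borel function
$1_{B_r}f=(1_B\circ h^r)f$. By \eqref{eq:L} this gives
$m_r(1_{B_r}f)=\mu_r(1_BL^rf)$. Thus
\[
m_n(f)=c\,\mu_H(f)+\sum_{r\ge n}\int_BL^rf\,d\nu_r\qquad(f\in C(K)).
\]
Taking $n=0$ and $f=1$ shows that $\sum_r\nu_r(B)<\infty$. By \eqref{eq:model} and
\eqref{eq:det}, the last display says that the two sides of \eqref{eq:main} agree
on every $fe_ng$. By \eqref{eq:span} they are equal.

\subsection*{Uniqueness}
Given any expression \eqref{eq:main} for $\tau$, restrict it to $C(K)$:
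\[
m_0=c\,\mu_H+\sum_{r\ge0}N^{-r}\sum_{|w|=r}(\gamma_w)_*\nu_r .
\]
The $r$-th summand is carried by $B_r$, and $h^r$ pushes it forward to $\nu_r$.
The sets $B_r$ are disjoint and $\mu_H$-null. Hence
\[
\nu_r(E)=m_0\big(h^{-r}(E)\big)\quad\text{for Borel }E\subset B,\qquad
c=\tau(1)-\sum_r\nu_r(B).
\]
So $\tau$ determines $c$ and all the $\nu_r$. This proves (b).

\subsection*{Extreme points}
Let $\Omega=(B\times\{0,1,2,\dots\})\sqcup\{\infty\}$. By (b), formula
\eqref{eq:main} is an affine bijection from the Borel probability measures on
$\Omega$ onto the tracial states of $\F$. The extreme probability measures are the
point masses, and their images are the $\tau^{(b,r)}$ and $\tau^\infty$. This
proves (c). \qed

\section{An example with an infinite branch set}

Let $K=[0,1]\times\{0,1\}^{\mathbb N}$, and let $h$ be the product of the tent map
and the shift. Its four inverse branches
\[
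(t,\omega)\mapsto(t/2,\,k\omega),\qquad (t,\omega)\mapsto(1-t/2,\,k\omega)
\qquad(k=0,1)
\]
are contractions for the usual product metric. Here
$B=\{1/2\}\times\{0,1\}^{\mathbb N}$, and
$h^n(B)\subset\{0,1\}\times\{0,1\}^{\mathbb N}$ for $n\ge1$. So (H1) and (H2) hold,
although Assumption~A of \cite{KW14} fails. By the theorem, the extreme tracial
states of the core are $\tau^\infty$ and, for each $r\ge0$, a Cantor set of traces
$\tau^{(b,r)}$.

\end{document}
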